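\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bg}{\mathbf g}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\title[Generic Nondegeneracy and Folds of the Conformal Method]
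{Generic Nondegeneracy and Folds\\of the Conformal Method\\for the Einstein Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C05, 53C21, 58J55, 35J47}
\keywords{Einstein constraint equations, conformal method, far-from-CMC
data, generic nondegeneracy, fold bifurcation}
\begin{document}

\begin{abstract}
We prove that on every closed manifold of dimension \(n\ge3\) the
conformal method is locally well posed at a \(C^\infty\)-open dense set
of solutions of the vacuum Einstein constraint equations. There is no
restriction on the mean curvature, the Yamabe class, the size of the
data or the cosmological constant. Along a generic path of seed data
the solutions form a smooth curve, and the only bifurcations are
quadratic folds. The solution at each such fold becomes nondegenerate
after a generic change of the densitized lapse. The proofs rest on the
high-frequency limit of the Hessian of a Lyapunov--Schmidt reduction.
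\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The conformal method of Lichnerowicz, Choquet-Bruhat and York turns the
Einstein constraint equations into a determined elliptic system
\cite{BI}. For zero cosmological constant it gives a complete
description of the solutions with constant mean curvature (CMC)
\cite{Isenberg}. A long-standing problem is to decide to what extent it
parametrizes the solutions with arbitrary mean curvature
\cite{BI,DHKM,HMM}. Globally, existence and uniqueness both fail
\cite{MaxModel,Nguyen}, and Gicquaud and Gl\"ockle \cite{GG} have found
topological reasons to expect an atlas rather than a single chart. We
settle the local form of the problem for generic data on all closed
manifolds, and we determine how the method degenerates in generic
one-parameter families.

Let \(M\) be a closed connected manifold of dimension \(n\ge3\), and fix
\(\Lambda\in\R\). Denote by \(\cC\) the set of smooth solutions
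\((g,K)\) of the vacuum constraints
\begin{equation}\label{eq:constraints}
 R_g-|K|_g^2+(\tr_gK)^2-2\Lambda=0,\qquad \dv_gK-d\tr_gK=0,
\end{equation}
with the \(C^\infty\) topology. Put \(q=2n/(n-2)\), \(\kappa=(n-1)/n\)
and \(a=2\kappa q\).

Fix a smooth positive density \(\alpha\), called the volume gauge. A
\emph{seed} is a smooth triple \(\eta=(\gamma,S,\tau)\), where
\(\gamma\) is a metric with \(dV_\gamma=\alpha\), \(S\) is a
\(\gamma\)-symmetric trace-free endomorphism of \(TM\), and \(\tau\) is
a function. Let \(\cD\) be the space of seeds. For a vector field
\(W\), let \(\LL W\) be the trace-free part of
\(\gamma^{-1}\mathcal L_W\gamma\). The unknown is \(y=(\ph,W)\) with
\(\ph>0\). Writing \(P=S+\LL W\), the conformal constraint equations are
\(F(\eta,y)=0\), where \(F=(F_0,F_1)\) and
\begin{equation}\label{eq:F}
 \begin{aligned}
 F_0&=-a\Delta_\gamma\ph+R_\gamma\ph-|P|^2\ph^{-q-1}
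        +(\kappa\tau^2-2\Lambda)\ph^{q-1},\\
 F_1&=\dv_\gamma P-\kappa\ph^q\,d\tau .
 \end{aligned}
\end{equation}
For the pair
\begin{equation}\label{eq:physical}
 g=\ph^{q-2}\gamma,\qquad
 K=\ph^{-2}\gamma(P\cdot,\cdot)+\frac\tau n\,g,
\end{equation}
the left sides of \eqref{eq:constraints} are \(\ph^{1-q}F_0\) and
\(\ph^{-q}F_1\). This is the conformal thin sandwich form of the method.
Choosing \(\alpha\) amounts to choosing the densitized lapse, and the
classical form uses the subset \(\cD_{\rm TT}\) of seeds with
\(\dv_\gamma S=0\) \cite{MaxSame}.

Every \((g,K)\in\cC\) has the form \eqref{eq:physical} for unique
\(\gamma,P,\tau,\ph\). The linearization \(\cA=D_yF\) depends only on
these quantities. It is elliptic of index zero. We call
\(\dim\ker\cA\) the nullity, and we say that \((g,K)\), or the solution
\((\eta,y)\), is \emph{nondegenerate} if \(\cA\) is invertible.

\begin{theorem}[Generic nondegeneracy]\label{thm:main}
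For every \(M\), \(\Lambda\) and \(\alpha\) as above, the set \(\cU\) of
nondegenerate vacuum data is open and dense in \(\cC\).
\end{theorem}

Define \(\Pi:\cC\to\cD_{\rm TT}\) by \(\Pi(g,K)=(\gamma,\sigma,\tau)\),
where \(\sigma\) is the divergence-free part of \(P\) in York's
decomposition \(P=\sigma+\LL W\). The classical conformal method seeks
to invert this map.

\begin{corollary}[Local well-posedness]\label{cor:charts}
Every point of \(\cU\) has a neighborhood in \(\cC\) that \(\Pi\) maps
homeomorphically onto an open subset of \(\cD_{\rm TT}\). Moreover, the
set of seeds in \(\cD\) that admit a solution is contained in the
closure of its interior.
\end{corollary}

Let \(t\mapsto\eta(t)\) be a smooth path of seeds. A solution of
\(F(\eta(t),y)=0\) is a \emph{fold} if \(\ker\cA\) is spanned by one
vector \(v\ne0\) and
\[
 D_\eta F\,\eta'(t)\notin\im\cA,\qquad D_y^2F[v,v]\notin\im\cA .
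\]
Near a fold there are two nondegenerate solutions for parameters on one
side of \(t\), and none for parameters on the other side. We give
\(C^\infty(\R,\cD)\) the topology of smooth convergence on compact sets.

\begin{theorem}[Generic bifurcations are folds]\label{thm:fold}
For a residual set of seeds, every solution is nondegenerate. For a
residual set of paths in \(C^\infty(\R,\cD)\), every solution is either
nondegenerate or a fold. In particular,
\(\{(t,y):F(\eta(t),y)=0\}\) is then a smooth one-manifold, possibly
empty, on which \(t\) is a Morse function. Both assertions also hold
among the seeds with a prescribed mean curvature \(\tau\), provided
\(\tau\) is not constant on any nonempty open set.
\end{theorem}

Call a seed, or a pair \((g,K)\), \emph{admissible} if no nonempty open
set carries a nonzero conformal Killing field and \(\tau=\tr_gK\) is not
constant on any nonempty open set. The equations
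\begin{equation}\label{eq:obstruction}
 \mathcal L_Xg+2NK\in C^\infty(M)\,g,\qquad
 \Delta_gN-\Bigl(|K|_g^2-\frac{2\Lambda}{n-1}\Bigr)N+X(\tau)=0
\end{equation}
say that evolution with lapse \(N\) and shift \(X\) preserves the
conformal class and the mean curvature to first order.

\begin{theorem}[Change of volume gauge]\label{thm:gauge}
Let \((g,K)\in\cC\) be admissible. If \eqref{eq:obstruction} has a
nonzero solution \((N,X)\), then \((g,K)\) is degenerate in every volume
gauge. Otherwise it is nondegenerate for an open dense set of volume
gauges. Along a residual set of paths of seeds, every solution is
admissible and satisfies the second alternative.
\end{theorem}

Thus, as \(\alpha\) varies, the conformal charts cover all admissible
data for which \eqref{eq:obstruction} has only the zero solution. These
results are local in the space of solutions. They do not assert that a
given seed has a solution, or that it has only finitely many.

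Existence and uniqueness near CMC data were proved in \cite{IM,ACI}.
For arbitrary mean curvature, the existence results of
\cite{HNT,MaxFar,CG26} require a positive Yamabe class and a small
tensor \(\sigma\), and that of \cite{DGH} requires a limit equation to
have no nonzero solution. The closest work to ours is that of Anderson
\cite{Anderson}. For \(n=3\) and \(\Lambda=0\) he showed that \(\Pi\) is
Fredholm of index zero away from data with symmetries, and that it is a
local diffeomorphism at the uniquely solvable CMC data without conformal
Killing fields. With the Sard--Smale theorem this gives the first
assertion of Theorem~\ref{thm:fold} for solutions without symmetries.
It does not give Theorem~\ref{thm:main}, because an open set of
degenerate solutions could have meagre image.

Degeneracy does occur. Maxwell found multiple solutions in a model
problem on the torus \cite{MaxModel}, and seeds with a continuous family
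of solutions \cite{MaxKasner}. Chru\'sciel and Gicquaud \cite{ChG} found
symmetry-breaking bifurcations for \(\Lambda>0\). Walsh \cite{Walsh} and
Holst and Meier \cite{HM} applied Lyapunov--Schmidt reduction to
conformal formulations under hypotheses on the kernel or for special
data. Dilts, Holst, Kozareva and Maxwell \cite{DHKM} observed folds in
many numerical families of symmetric far-from-CMC seeds.
Theorem~\ref{thm:fold} shows that folds are the only local degenerations
that survive a generic perturbation of the family.

\subsection*{Proof strategy}
Near a solution of nullity \(k\), the equations reduce to
\(f(\eta,s)=0\) with \(s\) and \(f\) in \(\R^k\). In
Section~\ref{sec:reduction} we evaluate the Hessian of \(f\) in the seed
on transverse, trace-free waves of high frequency. The limit is an
explicit local expression in the solution and a Lagrange multiplier. It
is the effective energy of short gravitational waves found by Isaacson
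\cite{Isaacson}; see Touati \cite{Touati} for its role in the constraint
equations. The calculation is given in Section~\ref{sec:calculations}.

Section~\ref{sec:hessian} shows that this limit, together with the
gradient of \(f\), cannot be stationary in the direction of a kernel
element. This bounds the codimension of the degenerate solutions. To
exclude higher singularities in codimension one, we show that the same
quantities cannot depend affinely on a parameter along a curve of
solutions. The obstruction is the fractional power \(n/(2n-2)\).

Two devices are taken from Chen, Kao and Lien \cite{CKL}: passing to a
point of minimal nullity, and contradicting constant nullity by the
principal symbol of a reduced Hessian that includes a Green term. For
our waves the Green term is of lower order. In
Theorem~\ref{thm:gauge} it supplies the entire symbol. The use of
rapidly oscillating variations to verify an infinite-rank transversality
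condition goes back to Henry \cite{Henry}.

Theorem~\ref{thm:main} also requires us to move away from data whose
development has a Killing field, where \(\cC\) may be singular. Beig,
Chru\'sciel and Schoen \cite{BCS} did this on closed manifolds under CMC
hypotheses. Proposition~\ref{prop:kids} provides the step without them.

\section*{AI usage statement}
This manuscript, including its proofs, was produced by an AI system.
It has not been independently checked by a human.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of seeds and notation}
Indices are moved with \(\gamma\), and \(\Delta=\dv\nabla\). We write
\((\cdot)^\circ\) for the trace-free part and
\(u\odot w=\frac12(u\otimes w+w\otimes u)\). The eigenvalues of
\(u\odot w\) are \(\frac12(\langle u,w\rangle\pm|u||w|)\) and \(n-2\)
zeros. Since \(n\ge3\),
\begin{equation}\label{eq:eigenvalue}
 \text{the second largest eigenvalue of }u\odot w\text{ is zero}.
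\end{equation}
In particular, \((u\odot w)^\circ=0\) only if \(u=0\) or \(w=0\).

Each seed \((\gamma,S,\tau)\) is the center of a global chart
\begin{equation}\label{eq:chart}
 (h,p,\tau')\longmapsto
 \bigl(\gamma(e^h\cdot,\cdot),\ e^{-h/2}(S+p)e^{h/2},\ \tau+\tau'\bigr)
\end{equation}
of \(\cD\), where \(h\) and \(p\) are \(\gamma\)-symmetric and
trace-free. We use one such chart to regard \(\cD\) as a Fr\'echet
space. Fix an integer \(m>n/2+r_0\), where \(r_0\) is the jet order in
the proof of Lemma~\ref{lem:admissible}. Let \(\cD^m\) be the completion
of \(\cD\) in \(H^{m+2}\). For \(\eta\in\cD^m\) and \(y\in H^{m+2}\),
the map \(F\) is real analytic with values in \(H^m\). Changes of chart
are analytic as well. A point or vector of \(\cD^m\times\R^k\) is called
\emph{smooth} if its first component lies in \(\cD\).

\subsection{The linearized operator}
For a function \(\nu\) and a vector field \(X\), put \(\zeta=(\nu,X)\)
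and
\[
 (\zeta,F)=\int_M\bigl(\nu F_0+2F_1(X)\bigr)\,\alpha .
\]
Adjoints refer to this pairing. With \(N=\nu/\ph\), it is the pairing of
\((N,2X)\) with the left sides of \eqref{eq:constraints} against
\(dV_g\). The linearization is
\begin{equation}\label{eq:linearization}
 \begin{aligned}
 \cA(\psi,V)&=\bigl(-a\Delta\psi+b\psi,\,
       -q\kappa\ph^{q-1}\psi\,d\tau\bigr)+\cT(\LL V),\\
 \cT E&=\bigl(-2\ph^{-q-1}\langle P,E\rangle,\ \dv E\bigr),
 \end{aligned}
\end{equation}
for a function \(b\) whose value we shall not need. To \(\eta\), \(y\)
and \(\zeta\) we associate
\begin{equation}\label{eq:coefficients}
 \begin{gathered}
 A=\nu\ph,\qquad B=\nu\ph^{-q-1},\qquad Z=X+2BW,\\
 C=\tfrac14A\gamma^{-1}+W\odot(X+BW),\qquad \Theta=2BP+\LL X .
 \end{gathered}
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:Theta}
 (\zeta,\cT E)=-\int_M\langle\Theta,E\rangle\,\alpha .
\end{equation}

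\begin{lemma}\label{lem:kernel}
Let \((\eta,y)\) be smooth with \(\eta\) admissible.
\begin{enumerate}
\item[(a)] If \((\psi,V)\in\ker\cA\) vanishes on a nonempty open set, or
if \(\psi\) vanishes on \(M\), then \((\psi,V)=0\).
\item[(b)] If \(0\ne\zeta\in\ker\cA^*\), then \(B\not\equiv0\).
\end{enumerate}
\end{lemma}

\begin{proof}
We have \(\dv\LL V=\Delta V+(1-\frac2n)\,d\dv V+\Ric(V)\). Taking the
divergence of the second equation in \(\cA(\psi,V)=0\) expresses
\((2-\frac2n)\Delta\dv V\) linearly in the one-jet of \((\psi,V)\).
Hence \(U=(\psi,V,\dv V)\) satisfies
\(|\Delta U|\le\mathrm{const}\,(|U|+|\nabla U|)\). By Aronszajn's
theorem \cite{Aronszajn}, a solution of this inequality that vanishes on
a nonempty open set vanishes on \(M\). If \(\psi\equiv0\), then
\(\dv\LL V=0\). Pairing with \(V\) gives \(\LL V=0\), so \(V=0\).

If \(B\equiv0\) in (b), then \(\nu=0\) and
\(0=(\zeta,\cA(0,X))=-\int|\LL X|^2\alpha\). Thus \(X=0\) as well.
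\end{proof}

\subsection{Sets of finite codimension}
A subset of a separable Hilbert manifold \emph{has codimension at least
\(j\)} if it is covered by countably many smooth submanifolds of
codimension \(j\). It has \emph{infinite codimension} if this holds for
every \(j\). By second countability it is enough to verify these
conditions near each point of the subset.

\begin{lemma}\label{lem:codim}\leavevmode
\begin{enumerate}
\item[(a)] The zero set of an analytic function that vanishes on no
nonempty open set has codimension at least one.
\item[(b)] Let \(\Phi\) be a smooth map from an open subset of a
separable Hilbert space to \(\R^r\), and let \(D'\) denote
differentiation along a fixed closed subspace. Let \(\cZ\) be a set of
points at which \(\mu\cdot D'^2\Phi\) has infinite rank for every
\(\mu\ne0\) with \(\mu\cdot D'\Phi=0\). Then the points of \(\cZ\) where
\(D'\Phi\) is not onto form a set of infinite codimension.
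\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a chart, consider the countably many iterated derivatives of the
function along a Hilbert basis. At each zero some derivative is nonzero.
Taking one of least order shows that the point is a regular zero of a
derivative of the preceding order.

(b) Let \(z\in\cZ\) be a point where \(D'\Phi\) has rank \(\rho<r\).
After a linear change in \(\R^r\), we may assume \(D'\Phi_r(z)=0\) and
\(D'\Phi_i(z)e_l=\delta_{il}\) for \(i,l\le\rho\) and suitable vectors
\(e_l\). Near \(z\) there are unique smooth functions \(\mu_i\) such
that
\[
 \omega=D'\Phi_r+\sum_{i\le\rho}\mu_iD'\Phi_i
\]
annihilates \(e_1,\dots,e_\rho\). The form \(\omega\) vanishes at all
nearby points of rank \(\rho\). Since \(\mu_i(z)=0\), the derivative
\(D'\omega(z)\) differs from \(D'^2\Phi_r(z)\) by a form of finite rank,
so it has infinite rank. For each \(j\), evaluating \(\omega\) on \(j\)
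suitable vectors therefore gives a submersion to \(\R^j\) near \(z\).
Its zero set contains the nearby points of rank \(\rho\). Apply this for
each \(\rho<r\).
\end{proof}

\begin{lemma}\label{lem:avoid}
Let \(\cN\subset\cD^m\times\R^k\) be a submanifold of finite codimension
\(j\).
\begin{enumerate}
\item[(a)] Smooth points are dense in \(\cN\). If
\(\cZ\subset\cD^m\times\R^k\) has codimension at least \(j+1\), then
every smooth point of \(\cN\) is a \(C^\infty\) limit of smooth points
of \(\cN\setminus\cZ\).
\item[(b)] Let \(l\in\{0,1\}\). For a residual set of smooth maps
\(\eta:\R^l\to\cD\), the map \((t,s)\mapsto(\eta(t),s)\) is transverse
to \(\cN\). In particular, it misses \(\cN\) if \(j>k+l\).
\end{enumerate}
\end{lemma}

\begin{proof}
Near any of its points, \(\cN\) is transverse to a \(j\)-dimensional
space \(\mathsf E\) of smooth vectors. It is there the graph of an
\(\mathsf E\)-valued map over an open subset of a closed complement
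\(\mathsf H\). Its smooth points lie over the smooth vectors of
\(\mathsf H\), which are dense in \(\mathsf H\) and form a Fr\'echet
space. A submanifold containing a nonempty \(C^\infty\)-open set of
these points has tangent spaces containing those of \(\cN\). Hence a
submanifold of codimension \(j+1\), being locally closed, meets the
smooth points of \(\cN\) in a \(C^\infty\)-nowhere dense set. Baire's
theorem gives (a).

For (b), cover \(\cN\) by countably many closed bounded sets, each lying
in one of these graphs. Transversality along one such set, for \(t\) in
a compact set, is an open condition on \(\eta\). It is dense by Sard's
theorem applied to the translates of \(\eta\) by the first components of
vectors in \(\mathsf E\).
\end{proof}

\begin{lemma}\label{lem:admissible}
The smooth seeds that are not admissible have infinite codimension in
\(\cD^m\).
\end{lemma}

\begin{proof}
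By \cite[Theorems 2.1 and 7.4]{BCS}, in each dimension \(n\ge3\) there
is a polynomial in the curvature and finitely many of its covariant
derivatives, not zero for all metrics, that vanishes at a point whenever
a connected neighborhood of the point carries a nonzero conformal
Killing field. It is an analytic function of the \(r_0\)-jet of the
metric, for some \(r_0\). Evaluate it on a suitable fixed conformal
multiple of \(\gamma\). This gives, at any chosen point, a nonzero
analytic function of the \(r_0\)-jet of the coordinate \(h\), with the
same vanishing property.

Choose \(j\) distinct points in each ball of a countable base of \(M\).
If a ball carries a nonzero conformal Killing field, these functions
vanish at all \(j\) points. The jets at distinct points are independent,
so by Lemma~\ref{lem:codim}(a) the condition has codimension at least
\(j\). If \(\tau\) is constant on the ball, then \(d\tau\) vanishes at
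the \(j\) points, which is a linear condition of codimension \(nj\).
\end{proof}

A corresponding statement for conformal Killing fields is proved in
\cite{GG}.

\section{Finite-dimensional reduction and variation formulas}
\label{sec:reduction}

\subsection{The reduced equation}
Let \((\eta_0,y_0)\) be a smooth solution of nullity \(k\). Let \(\pi\)
be the map to \(\R^k\) given by \(L^2\) pairing with a basis of
\(\ker\cA\). Let \(\iota\) map \(\R^k\) isomorphically onto a complement
of \(\im\cA\) consisting of smooth sections. Then
\begin{equation}\label{eq:bordered}
 (v,e)\longmapsto(\cA v-\iota e,\ \pi v)
\end{equation}
is invertible. The implicit function theorem gives analytic maps
\(y(\eta,s)\) and \(f(\eta,s)\in\R^k\), on a neighborhood \(\cO\) of
\((\eta_0,0)\) in \(\cD^m\times\R^k\), such that
\begin{equation}\label{eq:reduction}
 F\bigl(\eta,y(\eta,s)\bigr)=\iota f(\eta,s),\qquad
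 \pi\bigl(y(\eta,s)-y_0\bigr)=s .
\end{equation}
We call this a \emph{reduction} centered at \((\eta_0,y_0)\). We shrink
\(\cO\) so that \eqref{eq:bordered} is invertible at every
\((\eta,y(\eta,s))\).

The zeros of \(f\) correspond to the solutions near \((\eta_0,y_0)\).
The map \(D_sy\) is injective and identifies \(\ker D_sf\) with
\(\ker\cA\). Thus the nullity is at most \(k\), with equality exactly
where \(D_sf=0\). For smooth \(\eta\), elliptic regularity shows that
\(y(\eta,s)\) is smooth. The implicit function theorem in each higher
Sobolev space shows that it depends smoothly on \((\eta,s)\) in the
\(C^\infty\) topology.

At a smooth point of \(\cO\), and for \(c\in\R^k\), define the
multiplier \(\zeta_c\) by
\begin{equation}\label{eq:multiplier}
 (\zeta_c,\cA v)=0\quad(v\in\ker\pi),\qquad
 (\zeta_c,\iota e)=c\cdot e\quad(e\in\R^k).
\end{equation}
It exists and is unique because \eqref{eq:bordered} is invertible. It is
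smooth, with smooth dependence on \((\eta,s)\), by elliptic regularity.
Differentiating \eqref{eq:reduction} gives
\begin{equation}\label{eq:first}
 c\cdot D_\eta f=(\zeta_c,D_\eta F),\qquad
 c\cdot D_sf=(\zeta_c,\cA\,D_sy).
\end{equation}
Hence \(\ker\cA^*=\{\zeta_c:c\cdot D_sf=0\}\). The functional
\(c\cdot D_\eta f\) is given by integration against smooth tensors. For
a variation \(p\) of \(S\) alone, \eqref{eq:Theta} gives
\begin{equation}\label{eq:gradient}
 c\cdot D_Sf\,p=-\int_M\langle\Theta,p\rangle\,\alpha .
\end{equation}
Here and below, the coefficients \eqref{eq:coefficients} are formed from
\(y(\eta,s)\) and \(\zeta_c\).

\subsection{The oscillatory variation formula}
Fix a smooth seed \(\eta\) and use the chart \eqref{eq:chart} centered
at it. On a small coordinate ball choose a function \(\vartheta\) with
\(\xi=d\vartheta\) nowhere zero, a cutoff function \(\chi\), and a
symmetric endomorphism field \(H\) with
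\[
 \tr H=0,\qquad H\xi^\sharp=0,\qquad |H|=1 .
\]
Since \(n\ge3\), these choices are possible with any prescribed nonzero
value of \(\xi\) at any prescribed point. For \(b_1,b_2\in\R\), we call
the family of seed variations
\begin{equation}\label{eq:wave}
 \delta_\lambda=(h,p,0),\qquad
 h=b_1\lambda^{-1}\chi H\sin\lambda\vartheta,\qquad
 p=b_2\chi H\cos\lambda\vartheta
\end{equation}
a \emph{wave}. As \(\lambda\to\infty\), it is bounded and tends weakly
to zero for the norm \(\|(h,p,0)\|_*=\|h\|_{H^1}+\|p\|_{L^2}\).

\begin{proposition}\label{prop:symbol}
On variations \((h,p,0)\), the form \(c\cdot D_\eta^2f(\eta,s)\) is
bounded for \(\|\cdot\|_*\), and as a bounded form it depends smoothly
on \(s\). For every wave,
\begin{equation}\label{eq:symbol}
 \lim_{\lambda\to\infty}
 c\cdot D_\eta^2f[\delta_\lambda,\delta_\lambda]
 =-\int_M\chi^2\bigl(C(\xi,\xi)\,b_1^2+\xi(Z)\,b_1b_2+B\,b_2^2\bigr)
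   \,\alpha .
\end{equation}
\end{proposition}

We prove this in Section~\ref{sec:symbol-proof}. It will be used through
the next lemma. For a smooth curve \((c_t,s_t)\), put
\[
 u_t=c_t\cdot f(\,\cdot\,,s_t),\qquad I_t=(B_t,Z_t,C_t,\Theta_t),
\]
where the coefficients are formed at the fixed seed \(\eta\). A dot
denotes the derivative at \(t=0\).

\begin{lemma}\label{lem:finite-rank}
Let \(u\) be a finite linear combination of the functions \(u_t\) and
\(\dot u\), and let \(I\) be the same combination of the \(I_t\) and
\(\dot I\). If \(Du(\eta)=0\) and \(D^2u(\eta)\) has finite rank, then
\(I=0\).
\end{lemma}

\begin{proof}
At a critical point the Hessian does not depend on the chart. Formulas
\eqref{eq:gradient} and \eqref{eq:symbol} can be differentiated in
\(t\). For the second, this holds because the forms are smooth in \(t\)
and the wave is bounded. The last component of \(I\) vanishes by
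\eqref{eq:gradient}. A bounded form of finite rank tends to zero on a
weakly null sequence. Hence the right side of \eqref{eq:symbol}, formed
from \(I\), vanishes for all \(\chi,\vartheta,b_1,b_2\). This gives the
other three components.
\end{proof}

\section{The reduced Hessian and degenerate solutions}\label{sec:hessian}

Throughout this section \(f\) is a reduction with \(k\) components.

\subsection{Nonvanishing in a kernel direction}

\begin{lemma}\label{lem:nonvanishing}
Let \((\eta,s)\) be a smooth zero of \(f\), with \(\eta\) admissible and
\(D_sf=0\). Let \(c,c',e\in\R^k\), with \(c\ne0\) and
\((c',e)\ne(0,0)\). If the function
\[
 c'\cdot f(\,\cdot\,,s)+c\cdot D_sf(\,\cdot\,,s)\,e
\]
is critical at \(\eta\), then its Hessian has infinite rank.
\end{lemma}

\begin{proof}
Suppose the rank is finite. If \(e=0\), Lemma~\ref{lem:finite-rank}
gives \(B=0\) and \(Z=0\) for \(\zeta_{c'}\). Then \(\zeta_{c'}=0\) and
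\(c'=0\), a contradiction.

Let \(e\ne0\), and take \(c_t=c+tc'\) and \(s_t=s+te\). Then
\((\psi,V)=D_sy\,e\) is a nonzero element of \(\ker\cA\), and
Lemma~\ref{lem:finite-rank} gives \(\dot I=0\). From \(\dot B=0\) and
\(\dot Z=0\) we obtain \(\dot X=-2BV\). It follows that
\[
 0=\dot C=\tfrac14\dot A\gamma^{-1}+V\odot X,\qquad
 0=\dot\Theta=2B\,\LL V-\LL(2BV)=-4(\nabla B\odot V)^\circ .
\]
By \eqref{eq:eigenvalue}, \(\dot A=0\), and \(V=0\) wherever
\(dB\ne0\). Since \(A=\ph^{q+2}B\), the equations \(\dot A=\dot B=0\)
give \(B\psi=0\).

We have \(B\not\equiv0\) by Lemma~\ref{lem:kernel}(b). If \(B\) is
constant, then \(\psi\equiv0\). Otherwise \((\psi,V)\) vanishes on the
nonempty open set where \(B\,dB\ne0\). Both cases contradict
Lemma~\ref{lem:kernel}(a).
\end{proof}

\subsection{Curves of solutions with a fixed seed}

\begin{lemma}\label{lem:affine}
Let \(\eta\) be admissible, let \(y_t=(\ph_t,W_t)\) be a smooth curve of
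solutions of \(F(\eta,y)=0\), and let \(\zeta_t=(\nu_t,X_t)\) be a
smooth curve with \(0\ne\zeta_0\in\ker\cA^*\) at \(y_0\). If
\(I_t=(B_t,Z_t,C_t,\Theta_t)\) is an affine function of \(t\) near
\(t=0\), then \(\dot y=0\).
\end{lemma}

\begin{proof}
Replace \(W_t\) by \(W_t-W_0\) and \(S\) by \(S+\LL W_0\). This leaves
\(B_t\) and \(\Theta_t\) unchanged, and replaces \(Z_t\) and \(C_t\) by
\[
 Z_t-2B_tW_0,\qquad C_t-Z_t\odot W_0+B_tW_0\otimes W_0 .
\]
These are still affine, so we may assume \(W_0=0\).

\emph{Step 1.} The tensor \((C_t-C_0)/t\) is independent of \(t\). By
\eqref{eq:eigenvalue} its second largest eigenvalue is
\((A_t-A_0)/(4t)\). Thus \(A_t\) is affine, and so is
\(W_t\odot(X_t+B_tW_t)\). Consequently
\begin{equation}\label{eq:XX}
 X_t\otimes X_t=Z_t\otimes Z_t-4B_t\,W_t\odot(X_t+B_tW_t)
\end{equation}
is a polynomial in \(t\) of degree at most two, with smooth
coefficients.

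\emph{Step 2.} We show that \(\dot AB_0=A_0\dot B\) on \(M\). Otherwise
there is a coordinate ball on which \(\dot AB_0-A_0\dot B\) and
\(d\tau\) are nowhere zero. There \(B_0\ne0\), because
\(A_0=\ph_0^{q+2}B_0\). Shrink the ball and choose an open interval of
parameters, not necessarily containing \(0\), so that on their product
\(B_t\ne0\), and either \(X_t\equiv0\) or one component, say \(X_t^1\),
is nowhere zero.

Fix \(x\) in this ball. Consider the field
\(\mathbb K=\R(t)\bigl(X_t^1(x)\bigr)\) of meromorphic functions on the
interval. By \eqref{eq:XX} it has degree at most two over \(\R(t)\). It
contains the values at \(x\) of all components of \(X_t\) and of all
their spatial derivatives. When \(X_t^1\ne0\), this follows from
\eqref{eq:XX} and the identities
\[
 X^i=\frac{X^1X^i}{X^1},\qquad
 \partial_jX^1=\frac{\partial_j(X^1X^1)}{2X^1}.
\]
The same is then true of \(W_t=(Z_t-X_t)/(2B_t)\). The momentum equation
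\[
 \dv(S+\LL W_t)=\kappa\ph_t^q\,d\tau
\]
now shows that \(\ph_t^q(x)\in\mathbb K\).

On the other hand, \(w=A_t(x)/B_t(x)=\ph_t^{q+2}(x)\) is a nonconstant
fractional linear function of \(t\). Hence \(\R(t)=\R(w)\), and
\[
 \ph_t^q(x)=w^{n/(2n-2)} .
\]
The exponent lies strictly between \(\frac12\) and \(1\), so its
denominator \(j\) in lowest terms is at least three. Thus \(\mathbb K\)
contains \(w^{1/j}\), which has degree \(j\) over \(\R(w)\) by
Eisenstein's criterion. This contradiction proves the claim. It follows
that \(\ph_t=\ph_0\), for small \(t\), on each compact subset of
\(\{B_0\ne0\}\).

\emph{Step 3.} By Lemma~\ref{lem:kernel}(b), \(B_0\not\equiv0\). If
\(B_0\) is constant, then \(\dot\ph\equiv0\), and
Lemma~\ref{lem:kernel}(a) gives \(\dot y=0\). Otherwise choose a ball on
which, for all small \(t\), we have \(B_t\ne0\), \(dB_t\ne0\) and
\(\ph_t=\ph_0\). The identity
\[
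 \Theta_t=2B_tS+\LL Z_t-4(\nabla B_t\odot W_t)^\circ
\]
shows that \((\nabla B_t\odot W_t)^\circ\) is affine. On the ball the
linear map \(W\mapsto(\nabla B_t\odot W)^\circ\) is injective. Therefore
\(W_t(x)\), and hence \(X_t(x)\), is rational in \(t\). A rational
function whose square is a polynomial of degree at most two is affine,
so \(X_t\) is affine on the ball by \eqref{eq:XX}.

Now \(2B_tP_t=\Theta_t-\LL X_t\) is affine, so \(P_t=P_0+(t/B_t)E\) for
a tensor \(E\) independent of \(t\). Since \(\ph_t=\ph_0\) on the ball,
the equation \(F_0=0\) gives \(|P_t|=|P_0|\). The factor \(t/B_t\) takes
infinitely many values, so \(E=0\). Thus \(\LL W_t=0\) on the ball, and
admissibility gives \(W_t=0\) there. The element \(\dot y\) of
\(\ker\cA\) vanishes on the ball, and therefore on \(M\).
\end{proof}

\subsection{Codimension of the degenerate sets}

\begin{proposition}\label{prop:codim}
In \(\cD^m\times\R^k\) the following hold.
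\begin{enumerate}
\item[(a)] The smooth zeros of \(f\) at which \(D_Sf\) is not onto have
infinite codimension.
\item[(b)] If \(k\ge1\), the smooth zeros of \(f\) at which \(D_sf=0\)
have codimension at least \(2k\).
\item[(c)] If \(k=1\), the smooth points at which \(f=f_s=f_{ss}=0\)
have codimension at least three.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:admissible} it is enough to cover the points with
admissible seed.

(a) Suppose that \(c\cdot D_Sf=0\) and that \(c\cdot D_S^2f\) has finite
rank. Formula \eqref{eq:symbol} with \(b_1=0\) gives \(B=0\), and
\eqref{eq:gradient} gives \(\LL X=\Theta=0\). Hence \(\zeta_c=0\) and
\(c=0\). Now apply Lemma~\ref{lem:codim}(b) with \(D'=D_S\).

(b) Let \(f_1\) be the first component of \(f\), and consider the map
\(\Phi=(f,D_sf_1)\) to \(\R^{2k}\). It vanishes at the points in
question. By Lemmas~\ref{lem:nonvanishing} and~\ref{lem:codim}(b), those
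at which \(D\Phi\) is not onto have infinite codimension. The others lie
in the regular part of \(\Phi^{-1}(0)\).

(c) Let \(\Sigma\) be the set of regular zeros of \(\Phi=(f,f_s)\). It
is an analytic submanifold of codimension two. By the proof of (b) and
Lemma~\ref{lem:codim}(a), it suffices to show that \(f_{ss}\) vanishes
on no nonempty open subset of \(\Sigma\).

Suppose it does. On that subset \(\partial_s\Phi=0\), so \(\partial_s\)
is tangent to \(\Sigma\) and \(D_\eta\Phi\) is onto. Hence \(\Sigma\)
contains a product \(\mathcal E\times J\), where \(\mathcal E\) has
codimension two in \(\cD^m\) and \(J\) is an open interval about some
\(s_0\). By Lemmas~\ref{lem:avoid}(a) and~\ref{lem:admissible},
\(\mathcal E\) contains an admissible smooth seed \(\eta\).

Each function \(f(\,\cdot\,,s)\), \(s\in J\), vanishes on
\(\mathcal E\). The conormal space of \(\mathcal E\) at \(\eta\) has the
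basis \(D_\eta f(\eta,s_0)\), \(D_\eta f_s(\eta,s_0)\). For \(s\) near
\(s_0\) we can therefore write
\[
 D_\eta f(\eta,s)
 =\rho(s)\bigl(D_\eta f(\eta,s_0)+t(s)\,D_\eta f_s(\eta,s_0)\bigr),
\]
with \(\rho=1\), \(\rho'=0\), \(t=0\) and \(t'=1\) at \(s_0\). Use \(t\)
as the parameter, write \(s_t\) for the inverse function, and put
\(c_t=1/\rho(s_t)\). Then \(\dot u=f_s(\,\cdot\,,s_0)\). The function
\(u_t-u_0-t\dot u\) vanishes on \(\mathcal E\) and is critical at
\(\eta\). Its Hessian vanishes on \(T_\eta\mathcal E\times
T_\eta\mathcal E\), so it has finite rank. By
Lemma~\ref{lem:finite-rank}, \(I_t=I_0+t\dot I\).
Lemma~\ref{lem:affine}, applied to \(y_t=y(\eta,s_t)\), gives
\(D_sy=0\). This contradicts \eqref{eq:reduction}.
\end{proof}

\subsection{Data with symmetries}
A \emph{Killing initial datum} (KID) for \((g,K)\in\cC\) is a pair
\((N,X)\) such that \((N,2X)\) annihilates the image of the
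linearization of \eqref{eq:constraints}. By Moncrief's theorem
\cite{Moncrief}, the KIDs are exactly the normal and tangential parts
along \(M\) of the Killing fields of the vacuum development; see
\cite[Section 1]{BCS} for general \(\Lambda\). By \eqref{eq:first}, the
KIDs at a smooth zero of \(f\) are the pairs \((\nu/\ph,X)\) given by
the multipliers \(\zeta_c\) with \(c\cdot Df=0\). Thus there is no
nonzero KID exactly when \(Df\) is onto.

\begin{lemma}\label{lem:causal}
Suppose that \((g,K)\in\cC\) has a nonzero KID with \(N\ge|X|_g\)
everywhere. Then there is a smooth curve of pairs
\((g_\varepsilon,K_\varepsilon)\) through \((g,K)\) along which the left
sides of \eqref{eq:constraints} are
\(\varepsilon^2(2\mu,J)+O(\varepsilon^3)\), with \(\mu>|J|_g\)
everywhere.
\end{lemma}

The proof is in Section~\ref{sec:causal-proof}.

\begin{proposition}\label{prop:kids}
The data with no nonzero KID are dense in \(\cC\).
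\end{proposition}

\begin{proof}
We construct a regular zero of the quadratic part of \(f\), as in the
study of conical singularities in \cite{FMM} and the second-order open
mapping arguments of \cite[Chapter 20]{AS}. Represent the given data by
a solution with \(W=0\), and take a reduction centered there. All
derivatives of \(f\) are taken at the center. Put
\(\mathfrak K=\{c:c\cdot Df=0\}\), which we may assume is nonzero. Its
dual is \(\R^k/\im Df\). Define
\[
 Q:\ker Df\to\mathfrak K^*,\qquad Q(z)(c)=c\cdot D^2f[z,z].
\]
For each wave, the right side of \eqref{eq:symbol} defines an element
\(\ell\in\mathfrak K^*\). Let \(\Gamma\) be the convex cone they
generate.

We claim that \(-Q(z_0)\) is interior to \(\Gamma\) for some smooth
\(z_0\in\ker Df\). By separation, it suffices to have \(Q(z_0)(c)>0\)
for every nonzero \(c\in\mathfrak K\) such that \(\ell(c)\le0\) for all
waves. Since \(W=0\), the latter condition says that \(B\ge0\) and
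\[
 \xi(X)^2\le AB\,|\xi|_\gamma^2=N^2|\xi|_g^2
 \qquad\text{for all }\xi .
\]
That is, \(N\ge|X|_g\). If there is no such \(c\), take \(z_0=0\).

Otherwise represent the curve of Lemma~\ref{lem:causal} by
\((\eta_\varepsilon,y_\varepsilon)\) with \(W=0\), and put
\(s_\varepsilon=\pi(y_\varepsilon-y_0)\). Since
\(F(\eta_\varepsilon,y_\varepsilon)=O(\varepsilon^2)\), both
\(y(\eta_\varepsilon,s_\varepsilon)-y_\varepsilon\) and
\(f(\eta_\varepsilon,s_\varepsilon)\) are \(O(\varepsilon^2)\). The
initial velocity \(z_0\) of \((\eta_\varepsilon,s_\varepsilon)\) thus
lies in \(\ker Df\). For \(c\in\mathfrak K\) we have
\(\cA^*\zeta_c=0\) at the center, so
\[
 c\cdot f(\eta_\varepsilon,s_\varepsilon)
 =\bigl(\zeta_c,F(\eta_\varepsilon,y_\varepsilon)\bigr)
    +O(\varepsilon^3)
 =2\varepsilon^2\int_M\bigl(N\mu+J(X)\bigr)\,dV_g+O(\varepsilon^3).
\]
The integral is positive for every nonzero KID with \(N\ge|X|_g\). This
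proves the claim.

By the claim there are finitely many waves \(\delta^1,\dots,\delta^r\)
whose functionals \(\ell_i\) span \(\mathfrak K^*\) and satisfy
\(Q(z_0)+\sum\beta_i^2\ell_i=0\) with all \(\beta_i>0\). Choose a
finite-dimensional space \(\mathsf E\) of smooth vectors that \(Df\)
maps isomorphically onto \(\im Df\). The functionals \(Df\) and
\(D^2f[z,\cdot\,]\), for fixed smooth \(z\), are given on seed
variations by integration against smooth tensors. They therefore tend to
zero on every wave. Subtracting from \(\delta^i_{\lambda_i}\) a vector
of \(\mathsf E\) that tends to zero, we obtain smooth vectors
\(z_i\in\ker Df\).

Choose \(\lambda_1,\dots,\lambda_r\) successively large. Then the
polynomial map \(x\mapsto Q(z_0+\sum x_iz_i)\) is as close as we wish to
\(x\mapsto Q(z_0)+\sum x_i^2\ell_i\). The latter has a regular zero at
\(x=\beta\). Hence \(Q\) has a regular zero in
\(\mathsf E'=\operatorname{span}(z_0,\dots,z_r)\).

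For \((z,e)\in\mathsf E'\times\mathsf E\), the map
\(\varepsilon^{-2}f\bigl((\eta_0,0)+\varepsilon z+\varepsilon^2e\bigr)\)
extends smoothly to \(\varepsilon=0\), with value
\(Df\,e+\frac12D^2f[z,z]\). This limit has a regular zero in \((z,e)\).
The implicit function theorem gives, for small \(\varepsilon\ne0\),
smooth zeros of \(f\) at which \(Df\) is onto. They converge to the
center in \(C^\infty\).
\end{proof}

\section{Proofs of the main theorems and the corollary}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invertibility of \(\cA\) is an open condition. Let \(\mathcal V\) be a
nonempty open subset of \(\cC\). By Proposition~\ref{prop:kids} it
contains data with no nonzero KID. Among them choose one of least
nullity \(k\), and take a reduction centered at a corresponding
solution.

Near the center \(Df\) is onto, so \(f^{-1}(0)\) is a submanifold of
codimension \(k\). Its smooth points that are \(C^\infty\)-close to the
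center give data in \(\mathcal V\) with no nonzero KID. By minimality
they all have nullity \(k\), so \(D_sf=0\) at all of them. If
\(k\ge1\), Proposition~\ref{prop:codim}(b) places them in a set of
codimension at least \(2k\ge k+1\). This contradicts
Lemma~\ref{lem:avoid}(a). Hence \(k=0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:charts}]
A conformal Killing field \(V\) on \(M\) gives an element \((0,V)\) of
\(\ker\cA\). Thus \(\dv\LL\) is invertible at points of \(\cU\), and
\(\sigma\) and \(W\) in York's decomposition are continuous there. Take
a reduction centered at \(\Pi(g,K)\) and the corresponding solution. It
has \(k=0\), so every nearby seed has a unique nearby solution, which
depends continuously on the seed. Restricting to \(\cD_{\rm TT}\) gives
a continuous local inverse of \(\Pi\).

Now let \((\gamma,S,\tau)\) have a solution \((\ph,W)\). Approximate the
resulting data by points of \(\cU\), represented by
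\((\gamma_i,P_i,\tau_i,\ph_i)\). The seeds
\((\gamma_i,P_i-\LL_{\gamma_i}W,\tau_i)\) converge to the given one.
Each has a nondegenerate solution, and so is interior to the set of
solvable seeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
For each \(k\ge1\), cover the smooth solutions of nullity \(k\) by
countably many reductions centered at such solutions. In each reduction
they satisfy \(f=0\) and \(D_sf=0\). We apply Lemma~\ref{lem:avoid}(b)
to the countably many submanifolds provided by
Proposition~\ref{prop:codim}.

Since \(2k>k\), a residual set of seeds has no degenerate solution.
Since \(2k>k+1\) for \(k\ge2\), a residual set of paths has no solution
of nullity two or more. In the reductions with \(k=1\), a residual set
of paths avoids the sets in parts (a) and (c) of the proposition, and is
transverse to the submanifold \(\{f=0,\ Df\ne0\}\). At a solution with
\(f_s=0\) on such a path we therefore have
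\[
 D_\eta f\,\eta'(t)\ne0,\qquad f_{ss}\ne0 .
\]
There \(v=\partial_sy\) spans \(\ker\cA\) and \(\zeta_1\) spans
\(\ker\cA^*\). By \eqref{eq:reduction}, the two quantities equal
\((\zeta_1,D_\eta F\,\eta'(t))\) and \((\zeta_1,D_y^2F[v,v])\). Hence
the solution is a fold. Near it the equation \(f(\eta(t),s)=0\) defines
\(t\) as a function of \(s\) with a nondegenerate critical point. Near a
nondegenerate solution, \(y\) is a smooth function of \(t\).

Proposition~\ref{prop:codim} used variations of \(\tau\) only in the
last sentence of the proof of Lemma~\ref{lem:admissible}. That sentence
is not needed if \(\tau\) is prescribed and nowhere locally constant.
The same proof therefore applies in that space of seeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Replacing \(\alpha\) by \(\omega\alpha\), with \((g,K)\) fixed, replaces
\((\gamma,P,\ph^q)\) by \((\omega^{2/n}\gamma,P/\omega,\ph^q/\omega)\)
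and leaves \(\LL\) unchanged. In the old variables this amounts to
using \(P+\omega\LL W\) in \eqref{eq:F}. Up to multiplication by
positive functions, the new linearization is therefore
\[
 \cA_\omega(\psi,V)=\cA(\psi,0)+\cT(\omega\LL V).
\]

The tensor \(\Theta\) is the trace-free part of
\(g^{-1}(\mathcal L_Xg+2NK)\). A variation of \(\ph\) alone, with
\(\dot g=2ug\), changes the left sides of \eqref{eq:constraints} by
\[
 2(n-1)\Bigl(-\Delta_g+|K|_g^2-\frac{2\Lambda}{n-1}\Bigr)u,\qquad
 -(n-1)u\,d\tau .
\]
Thus \eqref{eq:obstruction} says that \(\Theta=0\) and that \(\zeta\)
annihilates every \(\cA(\psi,0)\). By \eqref{eq:Theta}, its solutions
lie in \(\ker\cA_\omega^*\) for every \(\omega\). This proves the first
assertion.

Suppose that \eqref{eq:obstruction} has only the zero solution. The
nondegenerate gauges form an open set. In a given nonempty open set of
gauges choose one of least nullity, and call it \(\alpha\). Suppose that
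this nullity is positive. Choose \(0\ne v=(\psi,V)\in\ker\cA\) and
\(0\ne\zeta\in\ker\cA^*\). Then \(\Theta\not\equiv0\). Put \(E=\LL V\).

For every smooth real function \(\beta\), the nullity of
\(\cA_{1+\varepsilon\beta}\) is constant for small \(\varepsilon\).
Hence \(v\) extends to a smooth curve of kernel elements, and
\[
 \cA\dot v=-\cT(\beta E),\qquad
 \cA\ddot v=-2\cT(\beta\,\LL\dot V).
\]
Pairing with \(\zeta\) gives
\(\int\beta\langle\Theta,\LL V\rangle\alpha=0\) and
\(\int\beta\langle\Theta,\LL\dot V\rangle\alpha=0\). The first identity
holds for every element of \(\ker\cA\). Let \(G\) be the vector
component of the generalized inverse of \(\cA\). It is a classical
pseudodifferential operator of order \(-2\), and \(\dot V\) differs from
\(-G\cT(\beta E)\) by the vector component of a kernel element.
Therefore
\[
 \int_M\beta\,\mathcal P\beta\,\alpha=0,\qquad
 \mathcal P\beta=\langle\Theta,\LL G\cT(\beta E)\rangle .
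\]
The operator \(\mathcal P\) is real, so \(\mathcal P+\mathcal P^*=0\).

The principal symbol of \(\cA\) is block diagonal, and
\(\dv=-\frac12\LL^*\). Hence the principal symbol of \(\LL G\cT\) at
\(\xi\) is the orthogonal projection onto
\(\{(\xi^\sharp\odot w)^\circ:w\in T_xM\}\). For \(|\xi|=1\), this space
is the orthogonal sum of \(\{\xi^\sharp\odot w:w\perp\xi^\sharp\}\) and
the line of \((\xi^\sharp\otimes\xi^\sharp)^\circ\). The principal
symbol of \(\mathcal P\) is thus the real number
\[
 2\langle\Theta\xi^\sharp,E\xi^\sharp\rangle
   -\frac{n-2}{n-1}\,\Theta(\xi,\xi)E(\xi,\xi),
\]
which must vanish. By homogeneity, the irreducible polynomial
\(|\xi|^2\) divides \(\Theta(\xi,\xi)E(\xi,\xi)\). Both tensors are
trace-free, so at each point one of them is zero.

It follows that \(\LL V=0\) on the nonempty open set where
\(\Theta\ne0\). Admissibility gives \(V=0\) there. The second equation
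of \(\cA v=0\) then gives \(\psi\,d\tau=0\), so \(\psi=0\) there too.
This contradicts Lemma~\ref{lem:kernel}(a), and density follows.

Finally, in a reduction a nonzero solution of \eqref{eq:obstruction} is
a multiplier \(\zeta_c\) with \(c\ne0\) and \(c\cdot D_Sf=0\). The last
assertion follows from Proposition~\ref{prop:codim}(a) and
Lemmas~\ref{lem:admissible} and~\ref{lem:avoid}(b).
\end{proof}

\section{Calculations for waves and causal Killing fields}
\label{sec:calculations}

It remains to prove Proposition~\ref{prop:symbol} and
Lemma~\ref{lem:causal}.

\subsection{Proof of the oscillatory variation formula}
\label{sec:symbol-proof}
Let \(\delta=(h,p,0)\) and \(y'=D_\eta y\,\delta\). Differentiating
\eqref{eq:reduction} twice and using \eqref{eq:multiplier} gives
\begin{equation}\label{eq:second}
 c\cdot D_\eta^2f[\delta,\delta]
 =\bigl(\zeta_c,D^2F[(\delta,y'),(\delta,y')]\bigr).
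\end{equation}
Here \(y'\) is obtained by applying the inverse of \eqref{eq:bordered}
to \((-D_\eta F\,\delta,0)\). The elliptic estimate gives
\begin{equation}\label{eq:green}
 \|y'\|_{H^1}\le\mathrm{const}\,\|D_\eta F\,\delta\|_{H^{-1}}
 \le\mathrm{const}\,\|\delta\|_* .
\end{equation}
With \(\zeta_c=(\nu,X)\) held fixed, integration by parts gives
\begin{equation}\label{eq:lagrangian}
 \begin{aligned}
 (\zeta_c,F)=\int_M\Bigl(&AR_\gamma-B\tr P^2-\tr(P\,\LL X)
      +a\gamma^{-1}(d\nu,d\ph)\\
   &+(\kappa\tau^2-2\Lambda)\nu\ph^{q-1}-2\kappa\ph^qX(\tau)\Bigr)
   \,\alpha .
 \end{aligned}
\end{equation}
In local coordinates in which \(\alpha\) is Lebesgue measure, every seed
metric has determinant one, and
\begin{equation}\label{eq:scalar}
 R_\gamma=-\partial_i\partial_j\gamma^{ij}
     +\gamma^{ij}\Gamma^l_{ir}\Gamma^r_{jl}.
\end{equation}
After one more integration by parts, \eqref{eq:lagrangian} is the
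integral of a smooth function of \(p\) and of the one-jets of \(h\) and
\(y\). Its Hessian is therefore bounded for
\(\|\delta\|_*+\|y'\|_{H^1}\). Its coefficients and the inverse of
\eqref{eq:bordered} depend smoothly on \(s\). With \eqref{eq:second} and
\eqref{eq:green}, this proves the first assertion of the proposition.

Now let \(\delta=\delta_\lambda\), and let primes denote derivatives in
this direction with \(y\) fixed. For any fixed vector field \(U\),
\[
 (\LL U)'=\nabla_Uh+O(|h|)
   =b_1\xi(U)\chi H\cos\lambda\vartheta+O(\lambda^{-1}),
\]
and hence
\begin{equation}\label{eq:Pprime}
 P'=\bigl(b_2+b_1\xi(W)\bigr)\chi H\cos\lambda\vartheta
      +O(\lambda^{-1}).
\end{equation}
Every term of \((\LL U)''\) and \(P''\) contains an undifferentiated
factor \(h\), so both are \(O(\lambda^{-1})\).

The expression \(D_\eta F\,\delta_\lambda\) is a finite sum of smooth
amplitudes, supported in the ball, multiplied by
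\(\lambda^je^{\pm i\lambda\vartheta}\) with \(j\le1\). The terms with
\(j=1\) come from \(\dv\dv h\) and \(\dv P'\). They vanish because
\(H\xi^\sharp=0\). Since \(\xi\ne0\), the remaining terms are
\(O(\lambda^{-1})\) in \(H^{-1}\). By \eqref{eq:green}, \(y'\to0\) in
\(H^1\). The terms of \eqref{eq:second} that contain \(y'\) therefore
tend to zero.

It remains to differentiate \eqref{eq:lagrangian} twice with \(y\)
fixed. The first term of \eqref{eq:scalar} contributes
\(O(\lambda^{-2})\) after two integrations by parts. In the second term
\(\Gamma''=O(\lambda^{-1})\), and
\[
 (\Gamma^l_{ir})'
 =\tfrac12b_1\chi\bigl(\xi_iH^l_r+\xi_rH^l_i-\xi^lH_{ir}\bigr)
    \cos\lambda\vartheta+O(\lambda^{-1}).
\]
Using \(H\xi^\sharp=0\), \(|H|=1\) and \eqref{eq:Pprime}, we obtain, up
to \(O(\lambda^{-1})\),
\[
 \begin{aligned}
 (\gamma^{ij}\Gamma^l_{ir}\Gamma^r_{jl})''
   &=-\tfrac12b_1^2|\xi|^2\chi^2\cos^2\lambda\vartheta,\\
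 (\tr P^2)''
   &=2\bigl(b_2+b_1\xi(W)\bigr)^2\chi^2\cos^2\lambda\vartheta,\\
 (\tr P\,\LL X)''
   &=2b_1\xi(X)\bigl(b_2+b_1\xi(W)\bigr)\chi^2\cos^2\lambda\vartheta .
 \end{aligned}
\]
The last three terms of \eqref{eq:lagrangian} contribute
\(O(\lambda^{-2})\). Since \(\cos^2\lambda\vartheta\) tends weakly to
\(\frac12\), the limit of \eqref{eq:second} is
\[
 -\int_M\chi^2\Bigl(\tfrac14A|\xi|^2b_1^2
   +b_1\xi(X)\bigl(b_2+b_1\xi(W)\bigr)
   +B\bigl(b_2+b_1\xi(W)\bigr)^2\Bigr)\,\alpha .
\]
Expanding in \(b_1\) and \(b_2\) gives \eqref{eq:symbol}. \qed

\subsection{Causal Killing fields}\label{sec:causal-proof}
We prove Lemma~\ref{lem:causal} by placing \(M\) in a static Ricci-flat
product. For related rigidity results with a timelike symmetry, see
\cite{GV}.

\subsubsection{The Killing development}
Let \(Y\) be the Killing field determined by the KID. It is future
causal or zero along \(M\). If \(Y(x)=0\) for some \(x\in M\), then for
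each \(w\in T_xM\) both \(\nabla_wY\) and \(\nabla_{-w}Y\) are future
causal or zero. So \(\nabla Y\) vanishes on \(T_xM\). Skew-symmetry
gives \(\nabla Y(x)=0\), and then \(Y\equiv0\), a contradiction. Thus
\(N>0\). Flowing \(M\) along \(Y\) shows that
\[
 \bg=-(N^2-|X|_g^2)\,dv^2+2X^\flat\,dv+g
\]
satisfies \(\Ric_\bg=\frac{2\Lambda}{n-1}\bg\) on \(\R\times M\), with
\(Y=\partial_v\). Here \(X^\flat=g(X,\cdot)\). The metric descends to
the closed manifold \(S^1\times M\).

Put \(\Omega_{ij}=\nabla_iY_j\) and \(U^j=\Omega^{ij}\nabla_iv\), where
indices now refer to \(\bg\). Then
\(\dv U=\Ric_\bg(Y,\nabla v)=2\Lambda/(n-1)\). Integration over
\(S^1\times M\) gives \(\Lambda=0\). Consequently \(\dv U=0\),
\(\Box Y=0\), and \(\Omega_{ij}\Omega^{ij}=\frac12\Box\,\bg(Y,Y)\). The
Maxwell tensor
\(T_{ij}=\Omega_{il}\Omega_j{}^l-\frac14\Omega_{lr}\Omega^{lr}\bg_{ij}\)
therefore satisfies
\[
 T(Y,\nabla v)=-\tfrac12U\bigl(\bg(Y,Y)\bigr)
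     -\tfrac18\Box\,\bg(Y,Y),
\]
which integrates to zero. The vector \(-\nabla v\) is future timelike,
so the dominant energy property of \(T\) gives
\(T(Y,-\nabla v)\ge0\). Hence \(T(Y,\nabla v)=0\) everywhere.

Where \(Y\) is timelike, this forces \(\Omega=0\). Thus \(\bg(Y,Y)\) is
locally constant where it is nonzero, and so it is constant. The field
\(Y\) is either timelike everywhere or null everywhere.

\subsubsection{The null case}
Write \(-\nabla v\) as a positive combination of \(Y\) and a second
future null vector \(\underline Y\), and complete them to a null frame
by orthonormal vectors \(e_i\). Then \(T(Y,-\nabla v)\) is a positive
combination of \(\sum\Omega(Y,e_i)^2\), \(\Omega(Y,\underline Y)^2\) and
\(\sum\Omega(e_i,e_j)^2\). So \(\Omega\) vanishes on
\(Y^\perp\times Y^\perp\), and \(\ker X^\flat\) defines a foliation of
\(M\). Locally \(X^\flat=w^2du\) with \(w>0\). The leafwise differential
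\(\theta\) of \(\log w\) is globally defined.

Take coordinates \((u,x)\) on \(M\), with \(u=0\) on a given leaf.
Pulling \(\bg\) back by \((u,v)\mapsto(\varepsilon u,v/\varepsilon)\)
and letting \(\varepsilon\to0\) gives the near-horizon metric
\(2w(0,x)^2\,du\,dv+g_L\), where \(g_L\) is the metric of the leaf. This
limit is Ricci-flat. The warped product formulas give, on the leaf,
\[
 \Ric_{g_L}=2(\nabla\theta+\theta\otimes\theta),\qquad
 \dv\theta=-2|\theta|^2 .
\]
As in the study of quasi-Einstein metrics \cite{Case}, we apply
Bochner's formula:
\[
 \tfrac12\Delta|\theta|^2
 =|\nabla\theta|^2-\langle\theta,d|\theta|^2\rangle+2|\theta|^4 .
\]
At a maximum of \(|\theta|^2\) over \(M\) this gives \(\theta=0\). Hence
\(w\) depends only on \(u\), and \(X^\flat\) is closed.

Next, any two points of \(M\) are joined by a path \(c\) with
\(X^\flat(c')<0\). This is transitivity in the sense of Calabi
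\cite{Calabi}, and here it has a short proof. The closed form
\(X^\flat\) has no zeros, so it is not exact. The two points are
therefore joined by a smooth path \(c_0:[0,1]\to M\) with
\(\int_{c_0}X^\flat=-l<0\). Let \(\Psi\) be the flow of a vector field
on which \(X^\flat\) equals \(-1\). It preserves \(X^\flat\). The path
\[
 c(r)=\Psi_{\beta(r)}\bigl(c_0(r)\bigr),\qquad
 \beta(r)=lr+\int_0^rX^\flat(c_0'),
\]
has the same endpoints as \(c_0\) and satisfies \(X^\flat(c')=-l\).

\subsubsection{Splitting}
We return to both cases. For any \(x,x'\in M\) there is a path \(c\) from
\(x\) to \(x'\) such that \(r\mapsto(v_0r,c(r))\) is future timelike for
large \(v_0\). In the timelike case any path works, and in the null case
we use the path just constructed. The chronological relation is open,
\(Y\) is causal, and \(M\) is compact. Hence for one \(v_0>0\), every
point of \(\{v=v_0\}\) lies in the chronological future of every point
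of \(\{v=0\}\).

Causal curves parametrized by \(v\) have bounded speed in \(M\). So
\((\R\times M,\bg)\) is globally hyperbolic, with the level sets of
\(v\) as Cauchy surfaces. By compactness and continuity of the
Lorentzian distance, there is \(\epsilon>0\) such that any two points
whose \(v\)-coordinates differ by \(v_0\) are at distance at least
\(\epsilon\). Maximizing geodesics from \((-jv_0,x)\) to \((jv_0,x)\)
subconverge, as \(j\to\infty\), to a maximizing causal curve defined for
all \(v\in\R\). Each of its segments of \(v\)-extent \(v_0\) has length
at least \(\epsilon\). It is therefore a complete timelike line.

Galloway's splitting theorem \cite{Galloway} states that a connected
globally hyperbolic spacetime with nonnegative Ricci curvature on
timelike vectors, which contains a complete timelike line, is isometric
to a product \((\R\times M',-dt^2+g')\). In our case \(g'\) is
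Ricci-flat.

\begin{proof}[Proof of Lemma~\ref{lem:causal}]
The data \((g,K)\) are induced on a compact spacelike hypersurface of
this product. Let \((g_\varepsilon,K_\varepsilon)\) be the data induced
on the same hypersurface by \(-dt^2+(1+\varepsilon t)^2g'\). The
Einstein tensor of this metric is \(\varepsilon^2G_2+O(\varepsilon^3)\),
where
\[
 G_2=\frac{n-1}2\bigl(n\,dt^2-(n-2)g'\bigr).
\]
The Gauss and Codazzi equations give the required expansion, with
\(\mu=G_2(\mathbf n,\mathbf n)\) and \(J=\pm G_2(\mathbf n,\cdot)\) for
the future unit normal \(\mathbf n\). The form \(G_2\) is positive on
every pair of nonzero future causal vectors. Applying this to
\(\mathbf n\) and \(\mathbf n\pm w\), for unit vectors \(w\) tangent to
\(M\), gives \(\mu>|J|_g\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and Yu.~L. Sachkov,
\emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

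\bibitem{ACI} P.~T. Allen, A.~Clausen and J.~Isenberg,
\emph{Near-constant mean curvature solutions of the Einstein constraint
equations with non-negative Yamabe metrics},
Classical Quantum Gravity \textbf{25} (2008), 075009.

\bibitem{Anderson} M.~T. Anderson,
\emph{On the conformal method for the Einstein constraint equations},
arXiv:1812.06320.

\bibitem{Aronszajn} N.~Aronszajn,
\emph{A unique continuation theorem for solutions of elliptic partial
differential equations or inequalities of second order},
J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BI} R.~Bartnik and J.~Isenberg, \emph{The constraint equations},
in: The Einstein Equations and the Large Scale Behavior of Gravitational
Fields, Birkh\"auser, 2004, 1--38.

\bibitem{BCS} R.~Beig, P.~T. Chru\'sciel and R.~Schoen,
\emph{KIDs are non-generic},
Ann. Henri Poincar\'e \textbf{6} (2005), 155--194.

\bibitem{Calabi} E.~Calabi,
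\emph{An intrinsic characterization of harmonic one-forms},
in: Global Analysis (Papers in Honor of K.~Kodaira),
Univ. Tokyo Press, 1969, 101--117.

\bibitem{Case} J.~S. Case,
\emph{The nonexistence of quasi-Einstein metrics},
Pacific J. Math. \textbf{248} (2010), 277--284.

\bibitem{CKL} W.-C. Chen, W.-T. Kao and C.-K. Lien,
\emph{Generic strong regularity and the Branson--Gover conjecture},
arXiv preprint, November 2026.

\bibitem{ChG} P.~T. Chru\'sciel and R.~Gicquaud,
\emph{Bifurcating solutions of the Lichnerowicz equation},
Ann. Henri Poincar\'e \textbf{18} (2017), 643--679.

\bibitem{CG26} A.~Coudray and R.~Gicquaud,
\emph{A new approach towards the construction of initial data in general
relativity with positive Yamabe invariant and arbitrary mean curvature},
arXiv:2603.21214.

\bibitem{DGH} M.~Dahl, R.~Gicquaud and E.~Humbert,
\emph{A limit equation associated to the solvability of the vacuum
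Einstein constraint equations by using the conformal method},
Duke Math. J. \textbf{161} (2012), 2669--2697.

\bibitem{DHKM} J.~Dilts, M.~Holst, T.~Kozareva and D.~Maxwell,
\emph{Numerical bifurcation analysis of the conformal method},
arXiv:1710.03201.

\bibitem{FMM} A.~E. Fischer, J.~E. Marsden and V.~Moncrief,
\emph{The structure of the space of solutions of Einstein's equations.
I. One Killing field},
Ann. Inst. H. Poincar\'e Sect. A \textbf{33} (1980), 147--194.

\bibitem{Galloway} G.~J. Galloway,
\emph{The Lorentzian splitting theorem without the completeness
assumption}, J. Differential Geom. \textbf{29} (1989), 373--387.

\bibitem{GV} G.~J. Galloway and C.~Vega,
\emph{Rigidity in vacuum under conformal symmetry}, arXiv:1712.00785.

\bibitem{GG} R.~Gicquaud and J.~Gl\"ockle,
\emph{On the topology of the space of vacuum initial data sets},
arXiv:2609.39987.

\bibitem{Henry} D.~Henry,
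\emph{Perturbation of the Boundary in Boundary-Value Problems of Partial
Differential Equations}, Cambridge Univ. Press, 2005.

\bibitem{HMM} M.~Holst, D.~Maxwell and R.~Mazzeo,
\emph{Conformal fields and the structure of the space of solutions of
the Einstein constraint equations}, arXiv:1711.01042.

\bibitem{HM} M.~Holst and C.~Meier,
\emph{Non-uniqueness of solutions to the conformal formulation},
arXiv:1210.2156.

\bibitem{HNT} M.~Holst, G.~Nagy and G.~Tsogtgerel,
\emph{Rough solutions of the Einstein constraints on closed manifolds
without near-CMC conditions},
Comm. Math. Phys. \textbf{288} (2009), 547--613.

\bibitem{Isaacson} R.~A. Isaacson,
\emph{Gravitational radiation in the limit of high frequency. II},
Phys. Rev. \textbf{166} (1968), 1272--1280.

\bibitem{Isenberg} J.~Isenberg,
\emph{Constant mean curvature solutions of the Einstein constraint
equations on closed manifolds},
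Classical Quantum Gravity \textbf{12} (1995), 2249--2274.

\bibitem{IM} J.~Isenberg and V.~Moncrief,
\emph{A set of nonconstant mean curvature solutions of the Einstein
constraint equations on closed manifolds},
Classical Quantum Gravity \textbf{13} (1996), 1819--1847.

\bibitem{MaxFar} D.~Maxwell,
\emph{A class of solutions of the vacuum Einstein constraint equations
with freely specified mean curvature},
Math. Res. Lett. \textbf{16} (2009), 627--645.

\bibitem{MaxModel} D.~Maxwell,
\emph{A model problem for conformal parameterizations of the Einstein
constraint equations}, Comm. Math. Phys. \textbf{302} (2011), 697--736.

\bibitem{MaxSame} D.~Maxwell,
\emph{The conformal method and the conformal thin-sandwich method are
the same}, Classical Quantum Gravity \textbf{31} (2014), 145006.

\bibitem{MaxKasner} D.~Maxwell,
\emph{Conformal parameterizations of slices of flat Kasner spacetimes},
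Ann. Henri Poincar\'e \textbf{16} (2015), 2919--2954.

\bibitem{Moncrief} V.~Moncrief,
\emph{Spacetime symmetries and linearization stability of the Einstein
equations. I}, J. Math. Phys. \textbf{16} (1975), 493--498.

\bibitem{Nguyen} T.~C. Nguyen,
\emph{Nonexistence and nonuniqueness results for solutions to the vacuum
Einstein conformal constraint equations}, arXiv:1507.01081.

\bibitem{Touati} A.~Touati,
\emph{High-frequency solutions to the constraint equations},
arXiv:2206.13062.

\bibitem{Walsh} D.~M. Walsh,
\emph{Non-uniqueness in conformal formulations of the Einstein
constraints}, arXiv:gr-qc/0610129.

\end{thebibliography}

\end{document}
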